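\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\de}{\partial}
\newcommand{\spin}{{\rm Spin}^c}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\xist}{\xi_{\rm st}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\renewcommand{\epsilon}{\varepsilon}

\title{Contact surgeries and rational blowdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Golla's theorem on positive integral contact surgeries along Legendrian knots in the standard 3-sphere. The theorem says when the Ozsv\'ath-Szab\'o invariant of such a surgery vanishes, and that this invariant depends only on the classical invariants of the knot. The surgered manifold is one Legendrian surgery away from a Stein fillable one, and we observe that the trace of that surgery is a rational blowdown of a cobordism that factors through $S^3$. The rest follows from the surgery exact triangle and the formal properties of cobordism maps.
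\end{abstract}

\maketitle

\section{Introduction}

Negative contact surgery on a Legendrian knot in $(S^3,\xist)$ always gives a Stein fillable contact structure, while positive contact surgery can give either a tight or an overtwisted one. A standard way to recognise the tight ones is to show that the Ozsv\'ath-Szab\'o invariant $c(\xi)\in\HF(-Y)$ is nonzero \cite{OScontact}. Following work of Lisca and Stipsicz \cite{LS1,LS2}, Golla determined exactly when this happens for integral surgeries.

For an oriented Legendrian knot $L$ and a positive integer $n$, let $\xi_n^-(L)$ be the contact $n$-surgery on $L$ defined using a negative stabilisation (see Section \ref{surgeries}). The \textbf{classical invariants} of $L$ are its oriented knot type $K$, its Thurston-Bennequin number $tb(L)$ and its rotation number $r(L)$. The answer involves these and the concordance invariants $\tau(K)\le\nu(K)$ of \cite{OStau,OSQ}.

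\begin{thm}[Golla {\cite[Theorem 1.1]{Golla}}]\label{main}
Suppose that $L\subset(S^3,\xist)$ is an oriented Legendrian representative of $K$, and that $n\ge1$. Then $c(\xi^-_n(L))\neq0$ precisely when all three of the following conditions are met:
\begin{itemize}
\item[(SL)] $tb(L)-r(L)=2\tau(K)-1$;
\item[(SC)] $n+tb(L)\ge2\tau(K)$;
\item[(TN)] $\tau(K)=\nu(K)$.
\end{itemize}
In all cases, $c(\xi_n^-(L'))=c(\xi_n^-(L))$ for every $L'$ that shares its classical invariants with $L$.
\end{thm}

\begin{rmk}
As in \cite{Golla}, the last equality means that some diffeomorphism between the two surgered manifolds carries one class to the other.
\end{rmk}

Three proofs are known to us. Golla's uses gluing maps in sutured Floer homology, a bordered computation of the stabilisation maps, and Legendrian cables. Mark and Tosun \cite{MT} use open books and holomorphic triangles, extending Baldwin's capping-off theorem \cite{Ba}, to write $c(\xi^-_n(L))$ as the image of $c(\xist)$ under a cobordism map. They then determine the relevant $\spin$ structure up to conjugation, and evaluate the map with the mapping cone formula. Wan \cite{Wan} removes the conjugation ambiguity, and so recovers the last statement of the theorem when $tb(L)+n\ne0$. Finally, Min and Varvarezos \cite{MV} construct contact invariants in bordered Floer homology, prove a pairing theorem for them, and deduce the criterion using immersed curves. These later papers also treat rational surgeries or other ambient manifolds, which we don't consider.

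The proof given here needs none of these tools and no result from these papers. The only information about $c$ that it uses is its behaviour under Legendrian surgery. There are two steps. Let $x_{f,k}\colon\HF(S^3_f(K))\to\HF(S^3)=\F_2$, for $k\in\Z$, be the $\spin$ components of the map induced by the reversed trace of $f$-surgery, and view $c(\xi)$ as a linear functional on $\HF(Y)$. The first step is topological, and comes from the exact triangle (Proposition \ref{nu}):
\[
x_{f,k}=0\ \text{ for }k<\nu(K),\qquad x_{f,\nu(K)}\ne0\iff f\ge2\nu(K).
\]
The second is the formula (Proposition \ref{formula})
\[
c(\xi_n^-(L))=x_{f,s},\qquad f=tb(L)+n,\quad 2s=tb(L)-r(L)+1.
\]
Since $s\le\tau(K)\le\nu(K)$, the theorem follows at once.

To prove the formula, we undo the only contact $(+1)$-surgery in the diagram of $\xi_n^-(L)$. This gives a cobordism $Z$ from $S^3_f(K)$ to a Stein fillable manifold $Y'$. Another way to get from $S^3_f(K)$ to $Y'$ is to go back to $S^3$ and then follow the Stein filling. We show that $Z$ is a rational blowdown of this second cobordism. So $F_Z$ is a sum of maps that factor through $\HF(S^3)$, and the formula, including the value of $s$, can be read off.

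As far as we know, this use of a rational blowdown is new. The statements of the two steps are not. The formula is that of \cite{MT,Wan}, and the first step can be extracted from the mapping cone, as in \cite{MT,HMP}. The recursion of Lemma \ref{recursion} is a familiar consequence of the blow-up formula, used in a similar way by Baldwin and Sivek \cite{BS}. Rational blowdowns are due to Fintushel and Stern \cite{FS}, and the way we compare cobordism maps across one follows Roberts \cite{Ro}.

\vskip 0.2cm

{\bf Organisation}. Section \ref{background} lists the standard facts that we use. Section \ref{traces} deals with the maps $x_{f,k}$, and Section \ref{surgeries} sets up the cobordisms associated to a contact surgery. Theorem \ref{main} is proved in Section \ref{mainproof}, using one technical lemma whose proof occupies Section \ref{technical}.

\section{Cobordism maps and contact invariants}\label{background}

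\subsection{The Floer homology package}

Coefficients are in $\F=\F_2$, and we identify $\HF(S^3)$ with $\F$. A cobordism $Q$ from $Y_0$ to $Y_1$ and $\ft\in\spin(Q)$ induce a map $F_{Q,\ft}\colon\HF(Y_0)\to\HF(Y_1)$, which vanishes for all but finitely many $\ft$; we put $F_Q=\sum_\ft F_{Q,\ft}$. These maps are natural under diffeomorphisms, once basepoints and a path between them are fixed \cite{OStri,JTZ,Ze}. The \textbf{reverse} of $Q$ is $-Q$, seen as a cobordism from $Y_1$ to $Y_0$.

The first three properties below are in \cite[Sections 3 and 7]{OStri}.

\begin{itemize}
\item[(F1)] \emph{Composition.} $F_{Q_2,\ft_2}\circ F_{Q_1,\ft_1}$ is the sum of the maps $F_{Q_1\cup Q_2,\fu}$ over all $\fu$ restricting to $\ft_1$ and $\ft_2$.

\item[(F2)] \emph{Conjugation and degree.} $F_{Q,\ft}=0$ if and only if $F_{Q,\overline\ft}=0$. If both ends are rational homology spheres, $F_{Q,\ft}$ has degree $\frac14(c_1(\ft)^2-2\chi(Q)-3\sigma(Q))$.

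\item[(F3)] \emph{Blow-ups.} Let $e$ be the exceptional class of $Q\#\CPbar$. Then $F_{Q\#\CPbar,\fu}$ equals $F_{Q,\fu|_Q}$ if $\langle c_1(\fu),e\rangle=\pm1$, and is zero otherwise.
\end{itemize}

If $M$ is a compact connected 4-manifold with connected boundary $\Lambda$, we write $\theta(M,\ft)\in\HF(\Lambda)$ for the image of $1\in\HF(S^3)$ under the map induced by $(M\setminus B^4,\ft)$.

\begin{itemize}
\item[(F4)] \emph{Connected sums.} Consider the cobordism $(Y\times[0,1])\natural M$ from $Y$ to $Y\#\Lambda$, where the sum is made next to the basepoint. Under the K\"unneth isomorphism, the sum of the maps induced by the $\spin$ structures restricting to $\ft$ on $M$ is $y\mapsto y\otimes\theta(M,\ft)$. See \cite[Section 4]{OSabs} and \cite[Section 3]{HR}.

\item[(F5)] \emph{Lens spaces.} Suppose that $\Lambda$ is a lens space, so that $\HF(\Lambda,\ft|_\Lambda)=\F$ is supported in degree $d(\Lambda,\ft|_\Lambda)$. If $b_1(M)=b_2^+(M)=0$, then $\theta(M,\ft)\ne0$ if and only if $c_1(\ft)^2+b_2(M)=4d(\Lambda,\ft|_\Lambda)$. If $M$ is a rational homology ball, then $d(\Lambda,\ft|_\Lambda)=0$.
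\end{itemize}

Property (F5) comes from \cite[Theorem 9.6 and Proposition 9.9]{OSabs} and their proofs. Indeed, the map on $HF^\infty$ is an isomorphism of degree $\frac14(c_1(\ft)^2+b_2(M))$, and for $S^3$ and $\Lambda$ the group $\HF$ is the bottom of the single tower that makes up $HF^+$ in each $\spin$ structure.

\subsection{Floer-theoretic contact invariants}

The group $\HF(-Y)$ is dual to $\HF(Y)$, and turning a cobordism upside down gives the dual map \cite[Theorem 3.5]{OStri}. We therefore regard the contact invariant as a functional $c(\xi)\colon\HF(Y)\to\F$. With this convention $c(\xist)$ is the identity of $\F$.

\begin{itemize}
\item[(C1)] If $Q$ is the trace of a Legendrian surgery from $(Y_0,\xi_0)$ to $(Y_1,\xi_1)$, then $c(\xi_0)=c(\xi_1)\circ F_Q$. Equivalently, this holds if $Q$ is the reverse of the trace of a contact $(+1)$-surgery from $(Y_1,\xi_1)$ to $(Y_0,\xi_0)$. See \cite[Theorem 4.2]{OScontact} and \cite[Theorem 2.2]{LS1}.

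\item[(C2)] Let $V$ be the trace of Legendrian surgery on an oriented link $L_1\cup\dots\cup L_m$ in $(S^3,\xist)$, let $\xi'$ be the resulting contact structure, and let $\Sigma_i\in H_2(V)$ be the class of a capped-off Seifert surface of $L_i$. Then $c(\xi')\circ F_{V,\fv}$ is the identity of $\F$ if $\langle c_1(\fv),\Sigma_i\rangle=r(L_i)$ for all $i$, and is zero otherwise.
\end{itemize}

The $\spin$ structure singled out in (C2) is that of the Stein structure \cite[Proposition 2.3]{Gompf}. The statement is proved in \cite{Pl2} and \cite[Lemma 2.11]{Gh} for $HF^+$; it holds for $\HF$ because $\HF(S^3)$ injects into $HF^+(S^3)$. See also \cite[Theorem 3.1]{HT}.

Lastly, a Legendrian representative $L\subset(S^3,\xist)$ of $K$ satisfies Plamenevskaya's inequality \cite{Pl1}:
\begin{equation}\label{plam}
tb(L)+|r(L)|\le2\tau(K)-1.
\end{equation}

\section{Surgery cobordisms and $\nu(K)$}\label{traces}

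Fix an oriented knot $K\subset S^3$, a closed tubular neighbourhood $N$ of $K$, and its exterior $E$. Write $S^3_f=E\cup N_f$ for the result of $f$-surgery, and $\nu=\nu(K)$. All our surgeries take place inside the solid torus, and all identifications are the identity on $E$. This determines them up to isotopy, since a diffeomorphism of a solid torus that fixes the boundary is isotopic to the identity relative to the boundary. The basepoint lies in $E$, and paths of basepoints are vertical.

Let $W_f$, from $S^3_f$ to $S^3$, be the reverse of the trace of $f$-surgery. It is simply connected, and $H_2(W_f)$ is generated by the class $\Sigma$ of a capped-off Seifert surface, with $\Sigma\cdot\Sigma=-f$. Its $\spin$ structures are the $\ft_k$, for $k\in\Z$, defined by $\langle c_1(\ft_k),\Sigma\rangle=f-2k$. We put
\[
x_{f,k}=F_{W_f,\ft_k}\colon\HF(S^3_f)\to\F .
\]
Let $G_f$, from $S^3_f$ to $S^3_{f+1}$, be the trace of surgery on a $(-1)$-framed meridian of $K$. We need four facts.

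\begin{itemize}
\item[(S1)] $x_{f,k}=0$ if and only if $x_{f,f-k}=0$, by (F2).

\item[(S2)] For fixed $f$, each $x_{f,k}$ is supported on one summand of a direct sum decomposition of $\HF(S^3_f)$, and different values of $|f-2k|$ correspond to different summands. For $f\ne0$ use the decomposition by degree, together with (F2) and $c_1(\ft_k)^2=-(f-2k)^2/f$. For $f=0$ use the decomposition by $\spin$ structures.

\item[(S3)] The image of $F_{G_f}$ is the kernel of $F_{W_{f+1}}=\sum_kx_{f+1,k}$. This is part of the surgery exact triangle \cite[Section 9]{OSPA}.

\item[(S4)] $\nu$ is the least $k$ such that $x_{f,k}\ne0$ for all sufficiently large $f$.
\end{itemize}

The last fact is a restatement of the definition. In \cite[Section 9]{OSQ}, $\nu$ is defined as the least $k$ for which a certain map $v_k\colon H_*(\widehat A_k)\to\HF(S^3)$ is nonzero. For fixed $k$ and large $f$, the large surgery theorem \cite[Theorem 2.3]{OSint} identifies $v_k$ with $x_{f,k}$, up to conjugation.

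\begin{lemma}\label{recursion}
$x_{f+1,k}\circ F_{G_f}=x_{f,k}+x_{f,k-1}$.
\end{lemma}

\begin{proof}
The reverse of $G_f\cup W_{f+1}$ is the trace of surgery on $K$ with framing $f+1$ and on a meridian with framing $+1$. Blowing down the meridian shows that $G_f\cup W_{f+1}\cong W_f\#\CPbar$, and that the generator of $H_2(W_{f+1})$ corresponds to $\Sigma+e$. A $\spin$ structure that restricts to $\ft_j$ on $W_f$ and has $\langle c_1,e\rangle=\pm1$ restricts to $\ft_k$ on $W_{f+1}$ exactly when $f-2j\pm1=f+1-2k$. The two solutions are $j=k$ and $j=k-1$, and we conclude by (F1) and (F3).
\end{proof}

\begin{lemma}\label{descent}
Suppose that $x_{f+1,k}=0$ for all $k<a$. Then $x_{f,k}=0$ for all $k<a$. If in addition $x_{f+1,a}\ne0$ and $f\ge2a$, then $x_{f,a}\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{recursion}, $x_{f,k}=x_{f,k-1}$ for all $k<a$. Only finitely many $x_{f,k}$ are nonzero, so all of these vanish. It follows that $x_{f,a}=x_{f+1,a}\circ F_{G_f}$.

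Now assume that $x_{f+1,a}\neq0$ and $f\ge 2a$, but $x_{f,a}=0$. By (S3), the nonzero functional $x_{f+1,a}$ vanishes on the kernel of $\sum_kx_{f+1,k}$, so it equals this sum. Let $b=f+1-a$, so that $b>a$. By (S1), $x_{f+1,b}\ne0$ and $x_{f+1,k}=0$ for $k>b$. Hence
\[
0\ne x_{f+1,b}=\sum_{a<k<b}x_{f+1,k}.
\]
This contradicts (S2), because $|f+1-2k|<|f+1-2b|$ for $a<k<b$.
\end{proof}

\begin{prop}\label{nu}
For every integer $f$:
\begin{itemize}
\item[(i)] $x_{f,k}=0$ for all $k<\nu$;
\item[(ii)] $x_{f,\nu}\ne0$ if and only if $f\ge2\nu$.
\end{itemize}
\end{prop}

\begin{proof}
For large $f$ we have $x_{f,\nu}\ne0$ by (S4), so there is a least integer $a_f$ with $x_{f,a_f}\ne0$. It satisfies $a_f\le\nu$ and, by (S1), $2a_f\le f$. The first part of Lemma \ref{descent} gives $a_{f+1}\le a_f$. Thus $f\ge2a_{f+1}$, and the second part gives $a_{f+1}=a_f$. So $a_f$ is constant for large $f$, and by (S4) the constant is $\nu$.

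Downward induction on $f$, using Lemma \ref{descent} with $a=\nu$, now proves (i) for all $f$, and shows that $x_{f,\nu}\ne0$ for $f\ge2\nu$. If $f<2\nu$, then $x_{f,f-\nu}=0$ by (i), so $x_{f,\nu}=0$ by (S1).
\end{proof}

\section{Contact surgeries}\label{surgeries}

Let $L\subset(S^3,\xist)$ be an oriented Legendrian representative of $K$, and let $n\ge1$. We fix the notation
\[
t=tb(L),\quad r=r(L),\quad f=t+n,\quad s=\tfrac12(t-r+1),\quad m=n-1 .
\]
The number $s$ is an integer, and $s\le\tau(K)\le\nu$ by \eqref{plam}.

Let $L_1$ be the negative stabilisation of a Legendrian push-off of $L$, and let $L_{i+1}$ be a Legendrian push-off of $L_i$. We take $N$ to be a neighbourhood of $L$ containing all of these. By the Ding-Geiges algorithm \cite{DG}, $\xi_n^-(L)$ is the result of contact $(+1)$-surgery on $L$ and Legendrian surgery on $L_1,\dots,L_m$.

Each $L_i$ has rotation number $r-1$. Smoothly, $L_1$ is the $t$-framed longitude of $L$, and the $L_i$ are $(t-1)$-framed parallel copies of $L_1$. The surgery coefficients are $t+1$ on $L$ and $t-2$ on each $L_i$.

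Sliding $L_1$ over $L$ turns it into a meridian of $L$, and turns its $(t-1)$-framing into the framing $(t-1)+(t+1)-2t=0$. So if we slide all the $L_i$ together, they become unlinked meridians with surgery coefficient $-1$. Blowing down $L_1,\dots,L_m$ then identifies the surgered solid torus with $N_f$, and the surgered manifold with $S^3_f$. The next push-off $L_n$ becomes a $(-1)$-framed meridian, and Legendrian surgery on it gives $\xi_{n+1}^-(L)$. By (C1),
\begin{equation}\label{step}
c(\xi_n^-(L))=c(\xi_{n+1}^-(L))\circ F_{G_f}.
\end{equation}

Now let $(Y',\xi')$ be the result of Legendrian surgery on $L_1,\dots,L_m$ alone, and let $V$ be the trace of this surgery. We have two cobordisms from $S^3_f$ to $Y'$:
\begin{itemize}
\item $Z$, the reverse of the trace of the contact $(+1)$-surgery on $L\subset Y'$;
\item $X=W_f\cup_{S^3}V$.
\end{itemize}
The first one computes the contact invariant, since (C1) gives
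\begin{equation}\label{viaZ}
c(\xi_n^-(L))=c(\xi')\circ F_Z .
\end{equation}

Let $\Sigma_i\in H_2(V)$ be as in (C2), and put $S_i=\Sigma_i-\Sigma\in H_2(X)$. We have $\Sigma_i\cdot\Sigma_j=t-1-\delta_{ij}$, $\Sigma_i\cdot\Sigma=0$ and $\Sigma\cdot\Sigma=-t-n$, so that
\begin{equation}\label{form}
S_i\cdot S_j=-(n+1)-\delta_{ij}.
\end{equation}

\section{The main theorem}\label{mainproof}

\subsection{The technical lemma}

Call $\fu\in\spin(X)$ \textbf{special} if there are signs $\epsilon_1\ge\dots\ge\epsilon_m$ in $\{\pm1\}$ such that
\[
\langle c_1(\fu),S_i\rangle=\epsilon_i+(\epsilon_1+\dots+\epsilon_m)\qquad\text{for all }i.
\]
The following is the rational blowdown formula for $Z$ and $X$. We prove it in the next section.

\begin{lemma}\label{blowdown}
If $n\ge3$ is odd, then $F_Z=\sum_{\fu\ {\rm special}}F_{X,\fu}$.
\end{lemma}

\subsection{The formula}

\begin{prop}\label{formula}
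For every $n\ge1$ we have $c(\xi_n^-(L))=x_{f,s}$.
\end{prop}

\begin{proof}
Suppose first that $n\ge3$ is odd. A $\spin$ structure $\fu$ on $X$ is the same as a pair $(\ft_k,\fv)$ of $\spin$ structures on $W_f$ and $V$, and $F_{X,\fu}=F_{V,\fv}\circ x_{f,k}$ by (F1). By (C2), $c(\xi')\circ F_{X,\fu}$ equals $x_{f,k}$ if $\langle c_1(\fv),\Sigma_i\rangle=r-1$ for all $i$, and is zero otherwise. In the first case
\[
\langle c_1(\fu),S_i\rangle=(r-1)-(f-2k)=2(k-s)-n .
\]
This doesn't depend on $i$, so $\fu$ can only be special with all the signs $\epsilon_i$ equal. Hence $\fu$ is special exactly when $2(k-s)-n=\pm n$, that is, when $k=s$ or $k=s+n$. Equation \eqref{viaZ} and Lemma \ref{blowdown} give
\[
c(\xi_n^-(L))=x_{f,s}+x_{f,s+n}.
\]
By \eqref{plam}, $f-(s+n)=\frac12(t+r-1)<\tau(K)\le\nu$. So the second term vanishes, by Proposition \ref{nu}(i) and (S1).

It remains to see that the formula for $n+1$ implies the formula for $n$. By \eqref{step} and Lemma \ref{recursion},
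\[
c(\xi_n^-(L))=x_{f+1,s}\circ F_{G_f}=x_{f,s}+x_{f,s-1},
\]
and $x_{f,s-1}=0$ because $s-1<\nu$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $s\le\tau(K)\le\nu(K)$. By Propositions \ref{formula} and \ref{nu}, $c(\xi_n^-(L))\ne0$ if and only if $s=\nu(K)$ and $f\ge2\nu(K)$. The equality $s=\nu(K)$ holds if and only if $s=\tau(K)$ and $\tau(K)=\nu(K)$, which are (SL) and (TN). When it holds, the inequality $f\ge2\nu(K)$ is (SC).

If $L'$ has the same classical invariants as $L$, it gives the same integers $f$ and $s$. Choose an orientation-preserving diffeomorphism of $S^3$ that takes $L$ to $L'$ as oriented knots and matches their neighbourhoods and basepoints. It extends to a diffeomorphism between the two cobordisms $W_f$ that preserves $\Sigma$. The induced diffeomorphism of the surgered manifolds therefore identifies the two functionals $x_{f,s}$, and by Proposition \ref{formula} these are the two contact invariants.
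\end{proof}

\section{Proof of the technical lemma}\label{technical}

Write $Y'=E\cup N'$. Then $N'$ is a solid torus. Indeed, once $L$ is forgotten, $L_1,\dots,L_m$ are isotopic in $N$ to parallel curves on a torus parallel to $\de N$. Their surgery framing is one less than the framing given by this torus, so the surgery just cuts $N$ along the torus and reglues it by Dehn twists.

Both $Z$ and $X$ are built by attaching 2-handles inside $N_f$, and in both cases the effect is to turn $N_f$ into $N'$. So
\[
Z=(E\times[0,1])\cup B,\qquad X=(E\times[0,1])\cup C,
\]
where $B$ is $N_f\times[0,1]$ with the single handle of $Z$ attached, and $C$ is $N_f\times[0,1]$ with the handles of $W_f$ and $V$ attached. The manifolds $B$ and $C$ have the same boundary
\[
\Lambda=-N_f\cup(\de E\times[0,1])\cup N',
\]
and the two gluings agree. We first compare the invariants $\theta$ of $B$ and $C$.

\begin{claim}\label{claimC}
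$\Lambda$ is a lens space with $H^2(\Lambda)\cong\Z/n^2$; let $H\subset H^2(\Lambda)$ be the subgroup of order $n$. The manifold $C$ is simply connected and negative definite, and it carries $\spin$ structures $\kappa_0,\dots,\kappa_m$ such that:
\begin{itemize}
\item[(i)] $\fu\in\spin(X)$ is special if and only if $\fu|_C$ is one of the $\kappa_j$;
\item[(ii)] $c_1(\kappa_j)^2+b_2(C)=0$;
\item[(iii)] the classes $c_1(\kappa_j)|_\Lambda$ run through $H$ exactly once.
\end{itemize}
\end{claim}

\begin{proof}
The handle of $W_f$ is attached along the core of $N_f$, so it turns $N_f\times[0,1]=S^1\times B^3$ into a 4-ball. Hence $C$ is a 4-ball with $m$ 2-handles attached, along $L_1,\dots,L_m$. Each $L_i$ is isotopic to $K$ in $N$, and $K$ bounds the cocore of the handle of $W_f$. So the generator of $H_2(C)$ given by the $i$-th handle is $\Sigma_i-\Sigma=S_i$.

Give $\Z^m$ the negative of the standard inner product. Send $S_i$ to the vector whose $i$-th entry is $2$ and whose other entries are $1$. By \eqref{form}, this is an isometric embedding of $H_2(C)$ in $\Z^m$. Its index is $\det(I+J)=m+1=n$, where $J$ is the matrix with all entries equal to $1$. Thus $C$ is negative definite, and we have inclusions
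\[
H_2(C)\subset\Z^m\subset H_2(C)^*=H^2(C),
\]
both of index $n$. It follows that $H^2(\Lambda)=H^2(C)/H_2(C)$ has order $n^2$. As a union of two solid tori, $\Lambda$ is then a lens space, so this group is cyclic and $H=\Z^m/H_2(C)$. The entries of each $S_i$ add up to $n$, so the sum of the entries defines a surjection $H\to\Z/n$, which must be an isomorphism.

For $0\le j\le m$, consider the vector $\epsilon=(1,\dots,1,-1,\dots,-1)$ with $j$ positive entries. The functional $v\mapsto\sum_i\epsilon_iv_i$ is characteristic on $\Z^m$, hence on $H_2(C)$, so it is $c_1(\kappa_j)$ for a unique $\kappa_j\in\spin(C)$. Its value on $S_i$ is $\epsilon_i+\sum_l\epsilon_l$, which proves (i). Its square is $-m$, which proves (ii). The entries of $\epsilon$ add up to $2j-m$, and since $n$ is odd these numbers run through all residues modulo $n$ exactly once. This proves (iii).
\end{proof}

\begin{claim}\label{claimB}
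$\displaystyle\sum_{\ft\in\spin(B)}\theta(B,\ft)=\sum_{j=0}^m\theta(C,\kappa_j)$ in $\HF(\Lambda)$.
\end{claim}

\begin{proof}
The manifold $B$ has one 0-handle, one 1-handle and one 2-handle. So $H_1(B)$ is a quotient of $H_1(\Lambda)$, hence finite, and $B$ is a rational homology ball with $H_2(B)=0$. The cohomology sequence of $(B,\Lambda)$ becomes
\[
0\to H^2(B)\to H^2(\Lambda)\to H_1(B)\to0 .
\]
Since $H^2(B)\cong H_1(B)$, both groups have order $n$, and $H^2(B)$ restricts isomorphically onto $H$.

Because $n$ is odd, $c_1$ is a bijection from $\spin$ structures to $H^2$, both on $B$ and on $\Lambda$. By Claim \ref{claimC}(iii), the $n$ $\spin$ structures on $B$ and the $n$ structures $\kappa_j$ therefore restrict to the same $n$ distinct $\spin$ structures on $\Lambda$. By (F5), each of these has $d=0$. By (F5) again and Claim \ref{claimC}(ii), every term in the two sums is nonzero. So each side is the sum of the generators of the same $n$ summands $\F$ of $\HF(\Lambda)$.
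\end{proof}

\begin{proof}[Proof of Lemma \ref{blowdown}]
Add collars to both ends of $Z$ and $X$, so that $B$ and $C$ lie in the interior. Their complements are then the same manifold $P$, which contains the path of basepoints. Choose an arc in $P$ from $S^3_f$ to $\Lambda$, starting next to the basepoint and missing that path. Cutting along the boundary of a regular neighbourhood of the union of $S^3_f$, the arc, and $B$ or $C$, we get
\[
Z=\big((S^3_f\times[0,1])\natural B\big)\cup P',\qquad X=\big((S^3_f\times[0,1])\natural C\big)\cup P',
\]
with the same cobordism $P'$ from $S^3_f\#\Lambda$ to $Y'$. For $y\in\HF(S^3_f)$, properties (F1) and (F4) and Claim \ref{claimC}(i) give
\[
F_Z(y)=F_{P'}\Big(y\otimes\sum_\ft\theta(B,\ft)\Big),\qquad
\sum_{\fu\ {\rm special}}F_{X,\fu}(y)=F_{P'}\Big(y\otimes\sum_j\theta(C,\kappa_j)\Big).
\]
These are equal by Claim \ref{claimB}.
\end{proof}

\begin{rmk}
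In the basis $S_1,S_2-S_1,\dots,S_m-S_{m-1}$, the form \eqref{form} is that of the linear plumbing with weights $-(n+2),-2,\dots,-2$, which is the configuration that is blown down in \cite{FS}. The proof doesn't require identifying $B$ or $C$ up to diffeomorphism.
\end{rmk}

\begin{thebibliography}{OSz7}
\small

\bibitem[Ba]{Ba}
J. Baldwin: \emph{Capping off open books and the Ozsv\'ath-Szab\'o contact invariant}, J. Symplectic Geom. \textbf{11} (2013), 525--561.

\bibitem[BS]{BS}
J. Baldwin, S. Sivek: \emph{L-spaces and knot traces}, arXiv:2501.00914.

\bibitem[DG]{DG}
F. Ding, H. Geiges: \emph{A Legendrian surgery presentation of contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 583--598.

\bibitem[FS]{FS}
R. Fintushel, R. Stern: \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem[Gh]{Gh}
P. Ghiggini: \emph{Ozsv\'ath-Szab\'o invariants and fillability of contact structures}, Math. Z. \textbf{253} (2006), 159--175.

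\bibitem[Gol]{Golla}
M. Golla: \emph{Ozsv\'ath-Szab\'o invariants of contact surgeries}, Geom. Topol. \textbf{19} (2015), 171--235; arXiv:1201.5286.

\bibitem[Gom]{Gompf}
R. Gompf: \emph{Handlebody construction of Stein surfaces}, Ann. of Math. (2) \textbf{148} (1998), 619--693.

\bibitem[HMP]{HMP}
K. Hayden, T. Mark, L. Piccirillo: \emph{Exotic Mazur manifolds and knot trace invariants}, Adv. Math. \textbf{391} (2021); arXiv:1908.05269.

\bibitem[HR]{HR}
M. Hedden, K. Raoux: \emph{Knot Floer homology and relative adjunction inequalities}, Selecta Math. \textbf{29} (2023); arXiv:2009.05462.

\bibitem[HT]{HT}
M. Hedden, L. Tovstopyat-Nelip: \emph{On naturality of the Ozsv\'ath-Szab\'o contact invariant}, arXiv:2103.06396.

\bibitem[JTZ]{JTZ}
A. Juh\'asz, D. Thurston, I. Zemke: \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021).

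\bibitem[LS1]{LS1}
P. Lisca, A. Stipsicz: \emph{Ozsv\'ath-Szab\'o invariants and tight contact three-manifolds I}, Geom. Topol. \textbf{8} (2004), 925--945.

\bibitem[LS2]{LS2}
P. Lisca, A. Stipsicz: \emph{Contact surgery and transverse invariants}, J. Topol. \textbf{4} (2011), 817--834.

\bibitem[MT]{MT}
T. Mark, B. Tosun: \emph{Naturality of Heegaard Floer invariants under positive rational contact surgery}, J. Differential Geom. \textbf{110} (2018), 281--344.

\bibitem[MV]{MV}
H. Min, K. Varvarezos: \emph{On contact invariants in bordered Floer homology}, arXiv:2410.05511.

\bibitem[OSz1]{OSabs}
P. Ozsv\'ath, Z. Szab\'o: \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OSz2]{OStau}
P. Ozsv\'ath, Z. Szab\'o: \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

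\bibitem[OSz3]{OSPA}
P. Ozsv\'ath, Z. Szab\'o: \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem[OSz4]{OScontact}
P. Ozsv\'ath, Z. Szab\'o: \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005), 39--61.

\bibitem[OSz5]{OStri}
P. Ozsv\'ath, Z. Szab\'o: \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[OSz6]{OSint}
P. Ozsv\'ath, Z. Szab\'o: \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem[OSz7]{OSQ}
P. Ozsv\'ath, Z. Szab\'o: \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem[Pl1]{Pl1}
O. Plamenevskaya: \emph{Bounds for the Thurston-Bennequin number from Floer homology}, Algebr. Geom. Topol. \textbf{4} (2004), 399--406.

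\bibitem[Pl2]{Pl2}
O. Plamenevskaya: \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004), 547--561.

\bibitem[Ro]{Ro}
L. Roberts: \emph{Rational blow-downs in Heegaard-Floer homology}, Commun. Contemp. Math. \textbf{10} (2008); arXiv:math/0607675.

\bibitem[Wa]{Wan}
S. Wan: \emph{Naturality of Legendrian LOSS invariant under positive contact surgery}, arXiv:2306.09516.

\bibitem[Ze]{Ze}
I. Zemke: \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\end{thebibliography}

\end{document}
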